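\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\LL{{\mathbb L}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\ls{\lesssim}
\newcommand\sM{{\mathsf M}}
\newcommand{\mc}[1]{{\mathcal #1}}

\begin{document}
\title[Interacting L\'evy flights with unknown invariant measures]{Nonlinear fractional hydrodynamics for interacting L\'evy flights with unknown invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional exclusion process with jump law $p(z)\sim|z|^{-1-\gamma}$, $1<\gamma<4/3$, between two infinitely extended reservoirs. Each jump rate is multiplied by an arbitrary reflection symmetric function of the configuration near the two ends of the jump. This function is close to one and does not depend on the size of the system. We assume no detailed balance, no gradient condition and no knowledge of an invariant measure. We prove that the bulk dynamics has exactly one ergodic homogeneous stationary state at every density, and that the hydrodynamic equation is a nonlinear fractional equation built from these states. We also prove the hydrostatic limit and the fractional Fick law. For almost every reservoir density we identify the exponent of the singularity of the stationary profile at the boundary.
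\end{abstract}
\maketitle

\section{Introduction}

L\'evy flights are the usual model for transport that is faster than diffusion. When their steps have law $p(z)\sim|z|^{-1-\gamma}$ with $1<\gamma<2$, a cloud of independent flights obeys the fractional heat equation. The systems one would like to describe, such as the heat carriers of a chain of oscillators between two thermostats \cite{Dh,KO}, differ from this picture in two ways. They exchange with reservoirs, and their carriers interact.

Bernardin, Gon\c calves and Jim\'enez-Oviedo \cite{BGJ} proposed the boundary driven exclusion process with long jumps as a model with both features. They obtained a regional fractional heat equation with a singular potential produced by the reservoirs. The stationary current was studied in \cite{BJ}, weak reservoirs in \cite{BCGS}, and the infinite system earlier in \cite{Ja}. In this model the interaction cancels from the equation for the density, which is linear. Nonlinear fractional equations have been derived for the zero-range process \cite{Ja,BGJS}, for gradient models of porous medium type \cite{CPG,CGN}, and for asymmetric misanthrope processes with $\gamma<1$ \cite{SS}. In all these works the rates are special, and the bulk dynamics preserves product measures.

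A general interaction destroys this structure, however weak it is. Detailed balance fails, the invariant measures are unknown, and the current is not a gradient. The entropy and non-gradient methods \cite{KL} then have no reference measure to start from. At the Euler scale, attractive systems can be treated without explicit invariant measures \cite{BGRS}, because a qualitative local equilibrium is enough. For $\gamma>1$ it is not enough. On the time scale $N^\gamma$ the microscopic current is multiplied by $N^{\gamma-1}$, so local equilibrium must hold with an error $o(N^{1-\gamma})$.

Here we derive the macroscopic laws for \emph{all} sufficiently weak reflection symmetric interactions of finite range, when $1<\gamma<4/3$. The hydrodynamic equation is
\begin{equation}\label{eq:pde}
\partial_t\rho(u)=c_\gamma\int_0^1\frac{\Phi(\rho(u),\rho(v))}{|u-v|^{1+\gamma}}\,dv+\kappa\big(V_0(u)-V_1(u)\rho(u)\big),
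\end{equation}
understood in a weak sense. The potentials $V_0,V_1$ are those of \cite{BGJ}, and $\Phi$ is the mean current between two distant stationary states of the bulk dynamics. We construct these states, prove the hydrodynamic and hydrostatic limits, and show that the stationary current has exact order $N^{1-\gamma}$. We also find the boundary exponent of the stationary profile. This question was raised in \cite{BGJ}; for the linear operator the exponent is known from \cite{CKSV}. To our knowledge, no fractional hydrodynamic limit of this kind was known for a set of rates that is open among the reflection symmetric ones. The result has two limitations: the interaction must be weak, and the range $4/3\le\gamma<2$ remains open.

The proof uses no invariant measure. Its starting point is that the long-jump exclusion process lies in the interior of the class of attractive processes described by Gobron and Saada \cite{GS}. The perturbed process therefore has a second class particle. This particle has a drift, which could dominate its L\'evy motion at large scales. We show that a bound on the drift up to a given time implies a quantitative local equilibrium, and that this implies the same bound up to a later time. The use of a random walk in random environment to linearize a conservative dynamics is close in spirit to Bricmont and Kupiainen \cite{BK}. In their work the environment is autonomous and mixes exponentially fast, and the limit is linear. Here the environment is the conserved field itself.

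Section \ref{sec:results} contains the model and the results. Sections \ref{sec:marks}--\ref{sec:drift} carry out the induction on scales. The three theorems are proved in Sections \ref{sec:states}--\ref{sec:stat}, and Section \ref{sec:unique} deals with uniqueness for \eqref{eq:pde}.

\section{Statement of results}\label{sec:results}

\subsection{The model}
Fix $\gamma\in(1,4/3)$, an integer $m\ge1$, $\kappa>0$ and $0<\alpha\le\beta<1$. Let $p(z)=c_\gamma|z|^{-1-\gamma}\mathbf 1_{z\ne0}$ be a probability on $\ZZ$. For $\eta\in\{0,1\}^\ZZ$, let $\eta^x$ be $\eta$ flipped at $x$, and let $\eta^{x,y}$ be $\eta$ with the values at $x$ and $y$ exchanged. Set $(\tau_x\eta)_y=\eta_{x+y}$ and $\check\eta_x=\eta_{-x}$.

For $z\neq0$, let $c_z(\xi,\zeta)$ be a function of the restrictions of $\xi$ and $\zeta$ to $[-m,m]$. A particle jumps from $x$ to $y$ at rate
\[
\Gamma_{x,y}(\eta)=p(y-x)\,c_{x,y}(\eta)\,\eta_x(1-\eta_y),\qquad c_{x,y}(\eta)=c_{y-x}(\tau_x\eta,\tau_y\eta).
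\]
Our only assumptions are
\begin{equation}\label{eq:ass}
c_z=c\ \text{ for }|z|>m,\qquad c_{-x,-y}(\check\eta)=c_{x,y}(\eta),\qquad |c_z-1|\le\ve .
\end{equation}
\emph{All the results below hold for $\ve\le\ve_0$, where $\ve_0=\ve_0(\gamma,m,\kappa)>0$.}

The \emph{infinite system} is the Feller process \cite[Chapter I]{Li} with generator
\[
Lf(\eta)=\sum_{x,y\in\ZZ}\Gamma_{x,y}(\eta)[f(\eta^{x,y})-f(\eta)]
\]
and semigroup $P_t$. The \emph{open system} lives on $\Lambda_N=\{1,\dots,N-1\}$, and its configurations are extended by zero outside $\Lambda_N$. Its generator is
\begin{align*}
L_Nf(\eta)={}&\sum_{x,y\in\Lambda_N}\Gamma_{x,y}(\eta)[f(\eta^{x,y})-f(\eta)]\\
&+\kappa\sum_{x\in\Lambda_N}\big(V_N^-(x)|\eta_x-\alpha|+V_N^+(x)|\eta_x-\beta|\big)[f(\eta^x)-f(\eta)],
\end{align*}
where $V_N^-(x)=\sum_{y\le0}p(x-y)$ and $V_N^+(x)=\sum_{y\ge N}p(x-y)$. For $\ve=0$ this is the model of \cite{BGJ} with $\theta=0$. In both systems $\eta(t)$ denotes the process, with no change of time scale.

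\subsection{Hydrodynamic equation}
The equation involves the stationary states of the infinite system, so we describe them first. Let $\mu_\rho$ be the Bernoulli product measure of density $\rho$.

\begin{thm}\label{thm:states}
For every $\rho\in[0,1]$, $\mu_\rho P_t$ converges as $t\to\infty$ to a stationary measure $\nu_\rho$ of density $\rho$, which is invariant and ergodic under translations. Every translation invariant stationary measure is a mixture of the $\nu_\rho$. For every local function $g$, the map $\rho\mapsto\nu_\rho(g)$ is Lipschitz.
\end{thm}

Define
\[
\Psi(\rho,\rho')=\iint c(\xi,\zeta)\,\xi_0(1-\zeta_0)\,\nu_\rho(d\xi)\nu_{\rho'}(d\zeta),\qquad
\Phi(\rho,\rho')=\Psi(\rho',\rho)-\Psi(\rho,\rho').
\]
Let $K(u)=c_\gamma|u|^{-1-\gamma}$ and $d(u)=u\wedge(1-u)$. Let $V^-(u)=c_\gamma\gamma^{-1}u^{-\gamma}$ and $V^+(u)=V^-(1-u)$, and put $V_1=V^-+V^+$ and $V_0=\alpha V^-+\beta V^+$. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(0,1)$, and
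\[
\mc E(\rho,G)=\frac12\iint_{(0,1)^2}K(u-v)\,\Phi(\rho(u),\rho(v))\,(G(u)-G(v))\,du\,dv .
\]
Since $\gamma<4/3$, we can fix $a\in(3/4,1)$ and $q_*>3$ such that
\begin{equation}\label{eq:a}
\gamma-\frac a3+\frac43(1-a)+\frac1{q_*}<1 .
\end{equation}
Note that $2a>\gamma$ and $a-1/q_*>\gamma-1$. The constant $C_0=C_0(\gamma,m,\kappa)$ in the next definition is fixed in Section \ref{sec:hydro}.

\begin{definition}\label{def:weak}
Let $g:(0,1)\to[0,1]$ be measurable. A function $\rho:(0,\infty)\times(0,1)\to[0,1]$ is a weak solution of \eqref{eq:pde} with initial condition $g$ if:
\begin{enumerate}[i)]
\item $|\rho_t(u)-\rho_t(v)|\le C_0\big(|u-v|/(d(u)\wedge t^{1/\gamma})\big)^a$ for all $t,u,v$;
\item for all $t>0$ and $G\in C_c^\infty((0,1))$,
\[
\langle\rho_t,G\rangle-\langle g,G\rangle=\int_0^t\big\{\mc E(\rho_s,G)+\kappa\langle V_0-V_1\rho_s,G\rangle\big\}\,ds .
\]
\end{enumerate}
\end{definition}

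No boundary condition has to be imposed, because the singular potential plays that role.

\begin{lem}\label{lem:unique}
There is at most one weak solution with a given initial condition. Moreover $\|\rho_t-\rho'_t\|_{L^1}\to0$ as $t\to\infty$, uniformly over all pairs of weak solutions.
\end{lem}

\subsection{Main results}
Let $\pi^N(\eta)=N^{-1}\sum_{x\in\Lambda_N}\eta_x\delta_{x/N}$. Measures on $[0,1]$ carry the weak topology.

\begin{thm}[Hydrodynamic limit]\label{thm:hydro}
Consider the open system, and assume that $\pi^N(\eta(0))\to g(u)\,du$ in probability. Then \eqref{eq:pde} has a unique weak solution $\rho$ with initial condition $g$, and $\pi^N(\eta(tN^\gamma))\to\rho_t(u)\,du$ in probability for every $t>0$.
\end{thm}

The open system is irreducible, and we denote its invariant measure by $\bar\mu_N$. We have $L_N\eta_x=J_x-J_{x+1}$, where the current is
\[
J_x=\sum_{y<x\le z}(\Gamma_{y,z}-\Gamma_{z,y})+\kappa\sum_{z\ge x}V_N^-(z)(\alpha-\eta_z)-\kappa\sum_{y<x}V_N^+(y)(\beta-\eta_y)
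\]
and the sums run over $\Lambda_N$. In particular $\bar\mu_N(J_x)$ does not depend on $x$. Let
\begin{equation}\label{eq:hardy}
\mc C(\lambda)=c_\gamma\int_0^1\frac{(1-v^\lambda)(v^{\gamma-1-\lambda}-1)}{(1-v)^{1+\gamma}}\,dv .
\end{equation}
This function increases from $0$ to $\infty$ on $[\gamma-1,\gamma)$.

\begin{thm}[Stationary state]\label{thm:stat}
Equation \eqref{eq:pde} has a unique time independent weak solution $\bar\rho$, and the following hold.
\begin{enumerate}[i)]
\item (Hydrostatic limit.) Under $\bar\mu_N$, $\pi^N\to\bar\rho(u)\,du$ in probability. Moreover $\alpha\le\bar\rho\le\beta$, $\bar\rho(0^+)=\alpha$ and $\bar\rho(1^-)=\beta$.
\item (Fractional Fick law.) $N^{\gamma-1}\bar\mu_N(J_x)\to\bar J$, where, for every $u\in(0,1)$,
\begin{align*}
\bar J={}&-\int_0^u\!\int_u^1K(v-v')\,\Phi(\bar\rho(v),\bar\rho(v'))\,dv'dv\\
&-\kappa\int_u^1V^-(\bar\rho-\alpha)-\kappa\int_0^uV^+(\beta-\bar\rho).
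\end{align*}
Moreover $\bar J\le-c_1(\beta-\alpha)$ with $c_1=c_1(\gamma,\kappa)>0$.
\item (Boundary exponent.) Let $\alpha<\beta$, and assume that $\mc D(\alpha)=\partial_2\Phi(\alpha,\alpha)$ exists, which is true for almost every $\alpha$. Let $\lambda_*\in(\gamma-1,\gamma)$ solve $\mc D(\alpha)\mc C(\lambda_*)=\kappa c_\gamma/\gamma$. Then $\int_0^1(\bar\rho(u)-\alpha)u^{-1-\lambda}du$ is finite for $\lambda<\lambda_*$ and infinite for $\lambda>\lambda_*$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $c_z(\xi,\zeta)=1+\frac\ve2(\xi_{-1}+\xi_1)$, so that a particle leaves faster when it has neighbours. This dynamics satisfies neither detailed balance nor the gradient condition. For $0<\rho<1$,
\[
\Phi(0,\rho)+\Phi(\rho,1)-\Phi(0,1)=-\ve\,\nu_\rho(\eta_0(1-\eta_1))<0 .
\]
Thus \eqref{eq:pde} is nonlinear, and $\Phi$ is not of the porous medium form $F(\rho')-F(\rho)$.
\end{rem}

We write $f\ls g$ if $f\le Cg$, where $C$ depends only on $\gamma,m,\kappa$ and on the fixed local functions or test functions in use. The norm of $L^q(\PP)$ is $\|\cdot\|_q$.

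\section{Second class particles}\label{sec:marks}

\subsection{Heuristics and notation}
A drift is negligible at scale $R$ if it is much smaller than $R^{1-\gamma}$. At time $R^\gamma$ the density in a box of size $r$ should be constant up to an error $r/R+r^{-1/2}$. For $r=R^{2/3}$, the configuration in the box is then within $R^{-1/3}$ of its mirror image. A drift changes sign under reflection, so it should be at most of order $R^{-1/3}$. This is negligible exactly when $\gamma<4/3$.

Let $D_xF(\eta)=(1-2\eta_x)(F(\eta^x)-F(\eta))$ and $\nabla_{x,y}F(\eta)=F(\eta^{x,y})-F(\eta)$. Let
\[
w_n(x)=(1+x^2/n^2)^{-1},\qquad w_\infty=1 .
\]
Fix a smooth even function $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Let $Af(x)=\sum_jp(j)(f(x+j)-f(x))$, and let $\mc A$ be the generator of the stable process with L\'evy density $K$. Its density at time $\sigma^\gamma$ is $h_\sigma=\sigma^{-1}h(\cdot/\sigma)$, where $|h^{(k)}(u)|\le C(k)(1+|u|)^{-1-\gamma-k}$ \cite{Zo}.

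Let $n\ge1$, let $v=w_n$ or $v=w_n^{(1+\gamma)/2}$, and suppose that $|f^{(k)}|\le n^{-k}v$ for $k=0,1,2$. Separating $|j|\le n$ from $|j|>n$ gives
\begin{equation}\label{eq:basic}
\sum_jp(j)\,|f(x+j)-f(x)-jf'(x)|\ls n^{-\gamma}v(x).
\end{equation}
When $v=w_n$, each term of this sum is $O(n^{-2}w_n(x))$. Comparing a sum with an integral also gives $|(A-\mc A)f|\ls n^{-2}w_n$.

In this section configurations have finitely many particles, so all chains have bounded rates. The estimates do not depend on the number of particles, and bounds on $P_tF$ for continuous $F$ extend to all configurations.

\subsection{Marked chains}
Let $N_x=[x-m,x+m]$ and $\eta_x=0$. For $u,v\ne x$, let $e^\pm_{u,v}$ be the positive and negative parts of $\Gamma_{u,v}(\eta^x)-\Gamma_{u,v}(\eta)$. They are at most $2\ve p(v-u)$, and they vanish unless $u$ or $v$ lies in $N_x$. Hence
\[
\sum_ue^\pm_{u,v}\ls\ve p(v-x),\qquad\sum_ve^\pm_{u,v}\ls\ve p(u-x).
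\]
For small $\ve$ the following rates are therefore nonnegative. They define the coupling of \cite{GS} in the case of one discrepancy, which we call the \emph{mark}.
\[
\begin{array}{c|c|c|l}
\text{jump of }\eta&\text{jump of }\eta^x&\text{new mark}&\text{rate}\\\hline
u\to v&u\to v&x&\Gamma_{u,v}(\eta)\wedge\Gamma_{u,v}(\eta^x)\\
u\to v&x\to v&u&e^-_{u,v}\\
u\to x&u\to v&v&e^+_{u,v}\\
\text{none}&x\to v&v&\Gamma_{x,v}(\eta^x)-\sum_ue^-_{u,v}\\
u\to x&\text{none}&u&\Gamma_{u,x}(\eta)-\sum_ve^+_{u,v}
\end{array}
\]
Both configurations evolve with generator $L$, and either one can be taken as the \emph{background}. This defines a chain $(X_t,\eta(t))$ from every state $(x,\eta)$. It preserves the \emph{type} $\eta_x\in\{0,1\}$ of the mark. The following properties are read from the table, for both types.

\begin{enumerate}
\item[(M1)] The \emph{plain move} $(x,\eta)\to(v,\eta^{x,v})$ has rate $(1+O(\ve))p(v-x)$. The other transitions that send the mark to $v$ have total rate $O(\ve)p(v-x)$.
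\item[(M2)] Suppose that the background makes the jump $u\to v$. If $x\notin\{u,v\}$, the mark stays with probability $1-O(\ve)$ and otherwise goes to $u$ or $v$; it surely stays if $u,v\notin N_x$. If $x\in\{u,v\}$, it goes to the other endpoint, or to a site $y\notin\{u,v\}$ with probability $O(\ve)p(y-x)$.
\end{enumerate}

Several marks on the same background are taken conditionally independent given its path, and $\mc L$ denotes the resulting generator. Marks of opposite types never occupy the same site. For two such marks, the Appendix shows the following.

\begin{enumerate}
\item[(M3)] The difference $U=Y-X$ jumps by $j$ at rate $O(p(j))$. If $j\notin\{-U,-2U\}$, this rate is $2(1+O(\ve))p(j)$.
\end{enumerate}

Let $W=L\sum_xx\eta_x$. The exclusion part of this sum cancels, so
\begin{equation}\label{eq:W}
W(\eta)=\sum_{u,v}(v-u)p(v-u)(c_{u,v}(\eta)-1)\eta_u(1-\eta_v).
\end{equation}
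The drift of a mark is $b(x,\eta)=D_xW(\eta)$, and $|b|\ls\ve$. Our induction hypothesis is
\begin{equation}\tag{$\mathrm H_T$}
|\EE_{x,\eta}[X_t]-x|\le\ve_1t^{1/\gamma}\qquad\text{for all $t\le T$ and all $(x,\eta)$.}
\end{equation}
Here $\ve_1$ is a small constant, and $\ve\le\ve_1$ is chosen afterwards. Until the end of Section \ref{sec:le} we assume $(\mathrm H_T)$ for some $T\ge1$, and we follow marks only for times $O(T)$. By the Markov property, $(\mathrm H_T)$ extends to such times up to a constant factor. Implicit constants never depend on $T$, $\ve$ or $\ve_1$.

\begin{lem}\label{lem:mark}
Let $U$ be a mark, or the difference of two marks of opposite types. Write $U=M+B$, where $B$ is the time integral of the drift. Let $n\ge1$, $t\ls n^\gamma$, and let $S\le t$ be a stopping time.
\begin{enumerate}[i)]
\item $\|\sup_{s\le t}|B_s|\|_k\le C(k)\ve_1t^{1/\gamma}$ for all $k\ge2$, and $\EE|U_S-U_0|\ls t^{1/\gamma}$.
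\item If $f$ is a possibly random function with $|f'|\le w_n/n$, then
\[
\EE|f(U_S)-f(M_S)|\ls\ve_1t^{1/\gamma}n^{-1}w_n(U_0).
\]
\item For some $q_1>1$, $\|w_n(U_S)\|_{q_1}\ls w_n(U_0)$. Moreover
\[
\EE|w_n(U_S)-w_n(U_0)|\ls t^{1/\gamma}n^{-1}w_n(U_0).
\]
\item If $U$ is a difference, then for all $n,\sigma\ge1$ with $\sigma^\gamma\ls T$,
\[
\EE\int_0^{\sigma^\gamma}w_n(U_s)\,ds\ls n^a\sigma^{\gamma-a}w_{n\vee\sigma}(U_0).
\]
\end{enumerate}
\end{lem}

\begin{proof}
i) We use a blocking argument in the spirit of \cite{MW}. Let $N(t)$ be the supremum of $\|B_t\|_k$ over initial states. Cut $[0,t]$ into $j$ equal pieces and subtract from each increment its conditional mean. Burkholder's inequality and $(\mathrm H_T)$ give
\[
N(t)\le C(k)\sqrt j\,N(t/j)+Cj\ve_1(t/j)^{1/\gamma}.
\]
Choose $j$ such that $C(k)\sqrt j\le j^{1/\gamma}/2$. Since $N(t)\ls\ve t$, induction gives $N(t)\le C(k)\ve_1t^{1/\gamma}$. Dyadic chaining bounds the supremum, because $k/\gamma>1$.

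The martingale $M$ jumps by $j$ at rate $O(p(j))$. Dynkin's formula for the function $(t^{2/\gamma}+(\cdot-M_0)^2)^{1/2}$ gives $\EE|M_S-M_0|\ls t^{1/\gamma}$.

ii) By \eqref{eq:basic} and Gronwall's lemma, $\|w_n(M_S)\|_{(1+\gamma)/2}\ls w_n(U_0)$. Also
\[
|f(U_S)-f(M_S)|\ls w_n(M_S)\,\frac{|B_S|}n\Big(1+\frac{|B_S|}n\Big)^2 .
\]
We conclude with i) and H\"older's inequality.

iii) The first bound follows in the same way, for any $q_1<(1+\gamma)/2$. For the second, ii) allows us to replace $U$ by $M$. We have
\[
|w_n(M_S)-w_n(M_0)|\ls w_n(M_0)\frac{|M_S-M_0|}n+w_n(M_S)\Big(1-\chi\Big(\frac{M_S-M_0}n\Big)\Big).
\]
By Dynkin's formula and \eqref{eq:basic}, the last term has mean $O(tn^{-\gamma}w_n(U_0))$.

iv) Let $\Lambda$ be a large constant and $t=(\Lambda\ell)^\gamma$. Apply Dynkin's formula to $f_s(M_s)$, where $f_s=e^{2(t-s)\mc A}w_\ell$. Note that $f_0\ls\Lambda^{-1}w_{\Lambda\ell}$. By (M3), \eqref{eq:basic}, the two remarks following it, and ii),
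\[
\EE w_\ell(U_t)\le\big(C\Lambda^{-1}+C(\Lambda)(\ve_1+\ell^{\gamma-2})\big)w_{\Lambda\ell}(U_0)\le\Lambda^{-a}w_{\Lambda\ell}(U_0).
\]
The last step holds for $\Lambda$ large, $\ve_1$ small and $\ell\ge\ell_0(\Lambda)$. Iterate from $\ell=n\vee\ell_0$, and use iii) for the remaining time. This gives $\EE w_n(U_s)\ls(n/s^{1/\gamma})^aw_{s^{1/\gamma}}(U_0)$ for $s\ge n^\gamma$. For $s\le n^\gamma$ use iii), and integrate in $s$.
\end{proof}

\subsection{Dipoles}
Take two marks $y\ne z$ of the same type, and possibly a third mark $x$ of the opposite type. Then $\eta^y$ and $\eta^z$ differ by the displacement of one particle. We let them coalesce by a variant of the reflection coupling \cite{LR}.

For a site $v$ that carries no mark, put $k(v)=(1-C\ve)\min\{p(v-y),p(v-z)\}$. By (M1) and (M2), the plain move of $y$ alone to $v$ has rate at least $k(v)$, and so does that of $z$. We lower both rates by $k(v)$, and kill the chain at rate
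\[
\bar k=\sum_vk(v)\asymp|y-z|^{-\gamma}.
\]
We also kill it when $y=z$. Let $\mc L^\dagger$ and $\PP^\dagger$ refer to the killed chain; all functions vanish after killing.

If $\Delta=F(x,\eta^y)-F(x,\eta^z)$ for some function $F$, then
\[
\Delta(x,v,z,\eta^{y,v})+\Delta(x,y,v,\eta^{z,v})=\Delta(x,y,z,\eta),
\]
as one checks in the two cases $\eta_v=\eta_y$ and $\eta_v\ne\eta_y$. Therefore
\begin{equation}\label{eq:same}
\mc L^\dagger\Delta=\mc L\Delta .
\end{equation}

Let $\omega_n(t)=w_n(Y_t-X_t)+w_n(Z_t-X_t)$. If there is no third mark, $X$ stands for a fixed point.

\begin{lem}\label{lem:dipole}
\begin{enumerate}[i)]
\item If $\sigma=1\vee t^{1/\gamma}\ls n\le\infty$, then
\[
\EE^\dagger\omega_n(t)\ls(1\wedge|y-z|/\sigma)^a\,\omega_n(0).
\]
\item If $X$ is a mark and $1\le n\le\sigma$, then $\EE^\dagger\int_0^{(2\sigma)^\gamma}\omega_n(s)\,ds\ls n^a\sigma^{\gamma-a}\omega_\sigma(0)$.
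\end{enumerate}
\end{lem}

\begin{proof}
Let $a'\in\{a,\gamma-a\}$, and let $\omega=\omega_{n'}$ with $n'\ge\sigma$. For a large constant $D_0$, set
\[
\vf(D)=1\wedge\big((D+D_0)/\sigma\big)^{a'}\quad(D>0),\qquad\vf(0)=0 .
\]
This function is concave. Write $\vf_t=\vf(|Y_t-Z_t|)$.

\textbf{First step: one stage.} Suppose that $D=y-z>0$, and let $\ell=D\wedge\sigma$. A \emph{stage} ends at the first time $S$ at which the chain is killed, or $|Y-Z-D|\ge D/2$, or time $\ell^\gamma$ is reached. Compare this with the unkilled chain, stopped also at the first of the removed transitions, whose total rate is $2\bar k$. The density of the first law with respect to the second is at most $\exp\int_0^S\bar k\ls1$. So the upper bounds of Lemma \ref{lem:mark} apply within a stage. We claim that there are constants $\theta,c>0$ such that
\begin{equation}\label{eq:stage}
\EE^\dagger\big[e^{-\theta S/\sigma^\gamma}\vf_S\,\omega(S)\big]\le(1-c)\vf_0\,\omega(0).
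\end{equation}
By Lemma \ref{lem:mark} i), for $0<s<1$,
\begin{equation}\label{eq:early}
\PP^\dagger(S\le s\ell^\gamma,\ \text{alive at }S)\ls s^{1/\gamma}.
\end{equation}

Assume first that $D+D_0\le\delta\sigma$, where $\delta$ is a small constant. Since $\bar k\asymp D^{-\gamma}$ during the stage, \eqref{eq:early} shows that the stage ends by killing with probability at least $c'>0$. The function $y-z$ has the form $\Delta$. By \eqref{eq:same} and Lemma \ref{lem:mark} i), $\EE^\dagger[Y_S-Z_S]=D+O(\ve_1D)$.

The difference $Y-Z$ can become negative only through a jump of length at least $D/4$. A plain move of $Y$ alone to an unmarked site $v$ beyond $Z$ has had its rate lowered to $O(\ve)p(v-Y)$. By (M1) and (M2), non-plain moves, and plain moves accompanied by the move of another mark, also have rate $O(\ve)p(v-Y)$, unless $v$ carries the third mark. The same holds for $Z$. Hence
\[
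\EE^\dagger(Y_S-Z_S)^-\ls D^\gamma(\ve D^{1-\gamma}+D^{-\gamma}),
\]
and $\EE^\dagger|Y_S-Z_S|-D\ls\ve_1D+1$. We have $\vf(D)-D\vf'(D)\ge(1-a')\vf(D)$. Concavity therefore gives
\[
\EE^\dagger\vf_S\le\vf(D)+C\vf'(D)(\ve_1D+1)-c'(1-a')\vf(D)\le(1-2c)\vf(D)
\]
for $\ve_1$ small and $D_0$ large. Since $\vf\le1$, Lemma \ref{lem:mark} iii) shows that replacing $\omega(S)$ by $\omega(0)$ in \eqref{eq:stage} costs at most $C(D/\sigma)\omega(0)\le C\delta^{1-a'}\vf_0\omega(0)$. This proves \eqref{eq:stage} for small $\delta$.

If $D+D_0>\delta\sigma$, then $\vf_0\gtrsim1$ and $\ell\gtrsim\sigma$. In this case \eqref{eq:stage} follows, for large $\theta$, from \eqref{eq:early}, the $L^{q_1}$ bound of Lemma \ref{lem:mark} iii) and H\"older's inequality.

\textbf{Second step: summing the stages.} Let $S_j$ be the starting times of the successive stages and $\ell_j$ their scales. By \eqref{eq:stage} and the strong Markov property,
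\begin{equation}\label{eq:sum}
\EE^\dagger\sum_{j:\,S_j\le(2\sigma)^\gamma}(\ell_j/\sigma)^{a'}\omega(S_j)\ls(1\wedge|y-z|/\sigma)^{a'}\omega(0).
\end{equation}
Take $a'=a$. Stage $j$ lasts at most $\ell_j^\gamma$, so \eqref{eq:sum} with $n'=\infty$ bounds the probability of survival up to time $\sigma^\gamma$ by $C(1\wedge|y-z|/\sigma)^a$. On survival, $\omega_n(t)-\omega_n(0)$ is a sum of increments over stages. The $j$-th increment has conditional absolute mean $O(\ell_j\omega_n(S_j)/\sigma)$, by Lemma \ref{lem:mark} iii). Another use of \eqref{eq:sum} proves i).

For ii), apply Lemma \ref{lem:mark} iv) in each stage, and then \eqref{eq:sum} with $a'=\gamma-a$ and $n'=\sigma$.
\end{proof}

Suppose that $|D_yF|\le w_r(y-x)$ for all $y$, and that $\sigma=1\vee t^{1/\gamma}\ls r\le\infty$. Lemmas \ref{lem:mark} and \ref{lem:dipole}, together with \eqref{eq:same}, give
\begin{equation}\label{eq:grad}
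\begin{split}
|D_yP_tF|&\ls w_r(y-x),\\
|\nabla_{y,z}P_tF|&\ls(1\wedge|y-z|/\sigma)^a\big(w_r(y-x)+w_r(z-x)\big).
\end{split}
\end{equation}

\section{Local equilibrium}\label{sec:le}

\subsection{Two preliminary tools}
For $\zeta:\ZZ\to\RR$ and $\sigma\ge1$, let
\[
\mc O_\sigma(x;\zeta)=\sum_{I}(|I|/\sigma)^a\,w_\sigma(\operatorname{dist}(x,I))\,\Big|\sum_{y\in I}\zeta_y\Big|,
\]
where the sum runs over the dyadic intervals of $\ZZ$ with $|I|\le\sigma$. The next lemma is a dyadic matching argument, as in \cite{AKT}.

\begin{lem}\label{lem:match}
Let $\sigma$ range over the numbers $r2^{-j}\ge1$, $j\ge0$, and let $C_\sigma\ge0$ satisfy $\sum_{\sigma'\le\sigma}C_{\sigma'}\ls C_\sigma$. Assume that $F$ is continuous, or that $\eta$ and $\eta'$ are finite. Suppose that, for all sites $y,z$ at which $\eta$ and $\eta'$ differ, $|D_yF|\le C_rw_r(y-x)$ and
\[
|\nabla_{y,z}F|\le\sum_\sigma C_\sigma(1\wedge|y-z|/\sigma)^a\big(w_\sigma(y-x)+w_\sigma(z-x)\big).
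\]
Then $|F(\eta)-F(\eta')|\ls\sum_\sigma C_\sigma\mc O_\sigma(x;\eta-\eta')$.
\end{lem}

\begin{proof}
Go through the dyadic intervals of length at most $r$ by increasing length. In each of them, remove as many pairs of opposite discrepancies as possible by exchanges. After $I$ has been treated, it contains $|\sum_I(\eta-\eta')|$ discrepancies. So the number of exchanges made in $I$ is at most the sum of this quantity over its two halves. Each exchange costs $O(\sum_{\sigma\ge|I|}C_\sigma(|I|/\sigma)^aw_\sigma(\operatorname{dist}(x,I)))$, since the terms with $\sigma<|I|$ are absorbed by the assumption on $C_\sigma$. Finally, remove the remaining discrepancies by flips.
\end{proof}

We treat the infinite and the open system together. Call $(t,x)$ \emph{$R$-admissible} if $t\ge R^\gamma$ and, for the open system, $[x-R,x+R]\subset(0,N)$. Let $\bar\eta_t(I)$ be the mean of $\eta(t)$ over an interval $I$, and set
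\[
\Omega(\ell,R)=(\ell/R)^a+\ell^{-a/2}.
\]
Fix $q\ge2$. Let $\sM$ be the smallest constant such that
\begin{equation}\label{eq:M}
\|\bar\eta_t(I)-\bar\eta_t(I')\|_q\le\sM\big((n/R)^a+|I|^{-a/2}+|I'|^{-a/2}\big)
\end{equation}
for both systems, all $N$, all initial configurations, all $R^\gamma\le2T$, all $R$-admissible $(t,x)$, all $n\ge1$ and all intervals $I,I'\subset[x-n,x+n]$. It is finite because $R$ is bounded. Our aim is to bound it uniformly in $T$. Write $\bar\sM=\sM+C(q)$; implicit constants do not depend on $q$.

If $\rho=\bar\eta_t(I')$ with $I'\subset[x-2\sigma,x+2\sigma]$ and $|I'|\ge\sigma$, summing \eqref{eq:M} gives
\begin{equation}\label{eq:O}
\|\mc O_\sigma(x;\eta(t)-\rho)\|_q\ls\sM\,\sigma\,\Omega(\sigma,R).
\end{equation}
Here we used $a<1$ to sum over distant intervals. Similarly, $\int\mc O_\sigma(x;\xi-\rho)\,\mu_\rho(d\xi)\ls\sigma^{1-a/2}$ for every $\rho$.

\subsection{Replacement lemmas}
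For a local function $g$, let $\bar g_r(\rho)=\mu_\rho(P_{r^\gamma}g)$. By translation invariance and the marked chain,
\begin{equation}\label{eq:lip}
|\bar g_r'(\rho)|=\Big|\sum_x\mu_\rho\big(D_0P_{r^\gamma}(g\circ\tau_x)\big)\Big|\le\sum_x\|D_xg\|_\infty .
\end{equation}
For $g=\eta_0$ we have $\bar g_r(\rho)=\rho$.

The interaction contributes to the evolution of $\sum_yH(y)\eta_y$ through
\[
\mc J_H(\eta)=\sum_{y,z}(H(z)-H(y))\,p(z-y)(c_{y,z}(\eta)-1)\eta_y(1-\eta_z),
\]
where the sum runs over the sites of the system. Let $\mc J_H^<$ be the same sum with the additional factor $\chi((z-y)/r)$.

\begin{lem}\label{lem:box}
Let $R^\gamma\le2T$, let $(t,x)$ be $R$-admissible, and let $1\le r\le R^{2/3}$.
\begin{enumerate}[i)]
\item If $g$ is local, $I,I'\subset[x-2r,x+2r]$ are intervals and $|I'|\ge r$, then
\[
\Big\|\sum_{y\in I}g(\tau_y\eta(t))-|I|\,\bar g_r(\bar\eta_t(I'))\Big\|_q\ls\bar\sM\,r\,\Omega(r,R).
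\]
\item If $G'$ is supported in $[x-r,x+r]$, $|G^{(k)}|\le r^{-k}$ for $k=1,2,3$, and $s\le r^\gamma$, then
\[
\Big\|\int_t^{t+s}\mc J^<_G(\eta(u))\,du\Big\|_q\ls\ve_1\bar\sM\,r\,\Omega(r,R).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Both bounds are trivial when $r$ is bounded, so let $r$ be large. We use the Burkholder--Rosenthal inequality in the following form. A martingale started at $0$, with jumps at most $v$ and predictable bracket at most $v^2$, has $L^q$ norm at most $C(q)v$.

i) Let $f=\sum_{y\in I}g\circ\tau_y$ and $t_0=t-r^\gamma$. Apply Dynkin's formula to $P_{t-s}f(\eta(s))$ on $[t_0,t]$. By \eqref{eq:grad} and $2a>\gamma$, the martingale has bounded jumps, and its bracket is at most
\begin{equation}\label{eq:bracket}
Cr+C\int_0^{r^\gamma}\frac r{1\vee s}\,ds\ls r\log r .
\end{equation}
In the open system there is also the term $(L_N-L)P_{t-s}f$. It comes from the reservoirs and from the suppressed jumps. By \eqref{eq:grad} it is at most
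\[
C\sum_y(1+\operatorname{dist}(y,\{0,N\}))^{-\gamma}w_r(y-x)\ls rR^{-\gamma}+(r/R)^2 .
\]
Since $r^\gamma\le R$, its time integral is $O(r^2/R)$.

Now let $\rho=\bar\eta_{t_0}(I')$, and compare $\eta(t_0)$ with a sample of $\mu_\rho$. The point $(t_0,x)$ is $R/2$-admissible. By \eqref{eq:grad}, Lemma \ref{lem:match} and \eqref{eq:O},
\[
\|P_{r^\gamma}f(\eta(t_0))-|I|\bar g_r(\rho)\|_q\ls\bar\sM r\Omega(r,R).
\]
This proves i) with $\rho$ in place of $\bar\eta_t(I')$. The case $g=\eta_0$, $I=I'$ and \eqref{eq:lip} allow us to replace one by the other.

ii) Taylor's formula and \eqref{eq:W} give
\[
D_y\mc J_G^<(\eta)=G'(y)b(y,\eta)+O(\ve r^{-\gamma}w_r(y-x)).
\]
Let $X=M+B$ be a mark started at $y$. Let $n_u(j)$ be its jump rates at time $u$, and put $A_uG=\sum_jn_u(j)[G(\cdot+j)-G-jG']$. Subtracting Dynkin's formulas for $G(X)$ and $G(M)$ gives
\[
\EE\int_0^sG'(X_u)b(X_u,\eta(u))\,du=\EE[G(X_s)-G(M_s)]-\EE\int_0^s[A_uG(X_u)-A_uG(M_u)]\,du .
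\]
By \eqref{eq:basic}, $|(A_uG)'|\ls r^{-1-\gamma}w_r(\cdot-x)$. So Lemma \ref{lem:mark} shows that $F_s=\int_0^sP_u\mc J_G^<\,du$ satisfies
\[
|D_yF_s|\ls\ve_1s^{1/\gamma}r^{-1}w_r(y-x).
\]
Next write
\begin{equation}\label{eq:dyadic}
F_s=F_{s\wedge1}+\sum_{j\ge0:\,2^j<s}P_{2^j}F_{2^j\wedge(s-2^j)} .
\end{equation}
Applying \eqref{eq:grad} to each term, and using $a<1$, we get
\[
|\nabla_{y,z}F_s|\ls\ve_1(1\wedge|y-z|/r)^a\big(w_r(y-x)+w_r(z-x)\big).
\]
Also $\mu_\rho(F_s)=0$. Indeed $\mu_\rho P_u$ is invariant under translations and reflection, so the mean of $(c_{y,z}-1)\eta_y(1-\eta_z)$ is symmetric in $y$ and $z$. We now repeat the proof of i) for the process $F_{s-u}(\eta(t+u))+\int_t^{t+u}\mc J_G^<$, $0\le u\le s$. Every error carries the factor $\ve_1$.
\end{proof}

Let $r$ be an integer. Cut $\ZZ$ into blocks of length $r$, and let $\rho_y$ be the density of the block containing $y$. Expand
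\[
(c(\xi,\zeta)-1)\xi_0(1-\zeta_0)=\sum_i\theta_i\,g^i(\xi)f^i(\zeta).
\]
This is a finite sum, $g^i$ and $f^i$ are indicators of patterns on $[-m,m]$, and $|\theta_i|\le\ve$. Define
\begin{gather*}
\Theta_r(\rho,\rho')=\sum_i\theta_i\,\bar g^i_r(\rho)\bar f^i_r(\rho'),\qquad
\bar{\mc J}_H=\sum_{y,z}k_H(y,z)\Theta_r(\rho_y,\rho_z),\\
k_H(y,z)=(H(z)-H(y))\,p(z-y)\big(1-\chi((z-y)/r)\big).
\end{gather*}
The kernel $k_H$ is antisymmetric, so \eqref{eq:lip} gives
\begin{equation}\label{eq:Jbar}
|\bar{\mc J}_H|\ls\ve\sum_{y,z}|k_H(y,z)|\,|\rho_y-\rho_z| .
\end{equation}
For a smooth function $H_s(y)$, with $s$ in a given time interval, set
\[
[H]_r=\sum_{j\in\ZZ}\ \sup_{s,\ |y-jr|\le r}\ \sum_{k=1}^3r^k\big(|H_s^{(k)}(y)|+r^\gamma|\partial_sH_s^{(k)}(y)|\big).
\]

\begin{lem}\label{lem:repl}
Let $R^\gamma\le2T$, $r\le R^{2/3}$ and $R^\gamma\le t_1\le t_2$. Suppose that the functions $H_s'$ are supported in the set $\mc S$ of points $x$ such that $(t_1,x)$ is $R$-admissible. Then
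\begin{multline*}
\Big\|\int_{t_1}^{t_2}(\mc J_{H_s}-\bar{\mc J}_{H_s})(\eta(s))\,ds\Big\|_q\\
\ls(t_2-t_1+r^\gamma)\Big(\ve_1\bar\sM\,[H]_r\,r^{1-\gamma}\Omega(r,R)+\sup_s\sum_{(y,z)\notin\mc S^2}|k_{H_s}(y,z)|\Big).
\end{multline*}
\end{lem}

\begin{proof}
Again we may assume that $r$ is large. For the term $\mc J^<$, split $H_s'$ by a smooth partition of unity at scale $r$, and split time into intervals $[s_0,s_1]$ of length at most $r^\gamma$. On each of them write $H_s=H_{s_1}-\int_s^{s_1}\partial_uH_u\,du$ and use Fubini's theorem. This reduces the estimate to Lemma \ref{lem:box} ii).

The remaining sum is $\sum_i\theta_i\sum_{y,z}k_H(y,z)g^i(\tau_y\eta)f^i(\tau_z\eta)$. On a product of two blocks, Abel summation in both variables writes $k_H$ as a linear combination of indicators of rectangles. The total weight is at most $C\sum_{k,l\le1}r^{k+l}\sup|\partial_y^k\partial_z^lk_H|$. The sum of these weights over all pairs of blocks is $O([H]_rr^{-1-\gamma})$.

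If both blocks meet $\mc S$, Lemma \ref{lem:box} i) replaces the sum over each rectangle with an error $O(\ve\bar\sM r^2\Omega(r,R))$ in $L^q$. For the other pairs we use the trivial bound.
\end{proof}

\subsection{H\"older estimate}

\begin{prop}\label{prop:holder}
We have $\sM\le C(q)$, uniformly in $T$. If $(\mathrm H_T)$ holds for all $T$, then also
\begin{equation}\label{eq:Mprime}
\sM':=\sup_{\lambda>0}\ \limsup_{R\to\infty}\ \sup\,(R/n)^a\|\bar\eta_t(I)-\bar\eta_t(I')\|_q\ls1,
\end{equation}
uniformly in $q$. The inner supremum is as in \eqref{eq:M}, restricted to $|I|,|I'|\ge\lambda R$.
\end{prop}

\begin{proof}
We show that, if $I,I'\subset[x-2\ell,x+2\ell]$, $|I|,|I'|\ge\ell$ and $1\le\ell\le R/100$, then
\begin{equation}\label{eq:goal}
\|\bar\eta_t(I)-\bar\eta_t(I')\|_q\ls(C(q)+\ve_1\sM)\,\Omega(\ell,R).
\end{equation}
The bound \eqref{eq:M} is trivial for $n\gtrsim R$. Otherwise, join $I$ and $I'$ to intervals of length of order $n$ by successive doublings, and sum \eqref{eq:goal}. This gives $\sM\le C(q)+C\ve_1\sM$, which proves the first claim when $\ve_1$ is small.

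View $G=\mathbf 1_I/|I|-\mathbf 1_{I'}/|I'|$ as a step function on $\RR$. It has mean zero and at most four jump points $e$. For $t-R^\gamma/2\le s\le t$, put
\[
\sigma=(1+t-s)^{1/\gamma},\qquad H_s=\chi(4(\cdot-x)/R)\,(h_\sigma*G),\qquad m_\sigma=\ell^{-1}\wedge\ell\sigma^{-2}.
\]
The bounds on $h$ give $\sum_y|H_s(y)|\ls1\wedge\ell/\sigma=m_\sigma(\ell\vee\sigma)$ and, for $k=1,2,3$,
\begin{equation}\label{eq:H}
|H_s^{(k)}|+\sigma^\gamma|\partial_sH_s^{(k)}|\ls m_\sigma\sigma^{-k}\sum_ew_\sigma(\cdot-e).
\end{equation}
They also show that the $k$-th derivative of $h_\sigma*G$ is $O(\ell\sigma^\gamma|y-x|^{-2-\gamma-k})$ for $|y-x|\ge R/4$, and that its time derivative is $O(\ell|y-x|^{-2-\gamma})$ there. Since $(\partial_s+\mc A)(h_\sigma*G)=0$, we obtain
\[
\sum_y|(\partial_s+A)H_s(y)|\ls m_\sigma/\sigma+\ell R^{-1-\gamma}.
\]
The first term is the discretization error $A-\mc A$, and the second comes from the cutoff.

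Apply Dynkin's formula to $\sum_yH_s(y)\eta_y(s)$. Its final value is $\bar\eta_t(I)-\bar\eta_t(I')+O(1/\ell+\ell/R)$, and its initial value is $O(\ell/R)$. The last display contributes $O(\ell^{\gamma-2}+\ell/R)$. The reservoirs and the suppressed jumps contribute at most $CR^{-\gamma}\int\sum_y|H_s(y)|\,ds\ls\ell/R$. The martingale has jumps $O(1/\ell)$, and its bracket is at most $C/\ell+C\int m_\sigma^2\sigma^{1-\gamma}ds\ls1/\ell$. All these terms are bounded in $L^q$ by $C(q)\Omega(\ell,R)$.

It remains to bound $\int\mc J_{H_s}ds$. Consider a time interval on which $\sigma$ varies by a factor of at most $2$; its length is $O(\sigma^\gamma)$. Apply Lemma \ref{lem:repl} with $R/4$ in place of $R$ and with $r=\lfloor\sigma\wedge(R/4)^{2/3}\rfloor$. By \eqref{eq:H}, $[H]_r\ls m_\sigma$. Since $a>\gamma-1$,
\[
r^{1-\gamma}\Omega(r,R)\ls\sigma^{1-\gamma}\Omega(\sigma,R).
\]
The pairs outside $\mc S^2$ contribute $O(\ell/R)$ in total. For $\bar{\mc J}$ we use \eqref{eq:Jbar}, \eqref{eq:M} and
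\[
\sum_{n\le|y-z|<2n}|k_{H_s}(y,z)|\ls m_\sigma n^{-\gamma}\min\{n,\ell\vee\sigma\},
\]
and we sum over dyadic $n\ge r$, recalling that $\gamma-1<a<\gamma$. The contribution of the time interval is thus at most a constant times
\[
\ve_1\bar\sM\,m_\sigma\sigma^\gamma\big(\sigma^{1-\gamma}\Omega(\sigma,R)+(\ell\vee\sigma)^{1-\gamma}\Omega(\ell\vee\sigma,R)\big).
\]
This is at most $C\ve_1\bar\sM\Omega(\ell,R)$ times $(\sigma/\ell)^{1-a/2}$ if $\sigma\le\ell$, and times $(\ell/\sigma)^{1-a}$ if $\sigma\ge\ell$. Summing over dyadic $\sigma$ proves \eqref{eq:goal}.

For \eqref{eq:Mprime}, note that $\sM'<\infty$ by the first claim. Repeat the argument with $\ell\ge\lambda R$ and $R\to\infty$. Every term tends to zero, except the deterministic terms $O(\ell/R)$ and the integral of $\bar{\mc J}$. Suppose that $|y-z|\asymp R$, and compare $\rho_y$ and $\rho_z$ with the densities of surrounding intervals of length $\lambda'R$. Letting $R\to\infty$ and then $\lambda'\to0$ gives
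\[
\|\rho_y-\rho_z\|_q\le C\sM'(|y-z|/R)^a+o(1).
\]
By dominated convergence in the sums above, $\sM'\le C+C\ve\sM'$, with $C$ independent of $q$.
\end{proof}

\section{The drift of a second class particle}\label{sec:drift}

\begin{prop}\label{prop:drift}
If $\ve$ is small enough, $(\mathrm H_T)$ holds for all $T$.
\end{prop}

\begin{proof}
Assume $(\mathrm H_T)$, and let $t=R^\gamma\in[T,2T]$ be large. We prove that, for some $c>0$,
\begin{equation}\label{eq:improve}
|\EE X_t-X_0|\ls\ve R+R^{1-c}.
\end{equation}
This gives $(\mathrm H_{2T})$ provided that $T\ge T_0(\ve_1)$ and $\ve/\ve_1$ is small. Since $|b|\ls\ve$, $(\mathrm H_{T_0})$ holds for small $\ve$, and the proposition follows.

We use Section \ref{sec:le} for the background, with $q=q_*$. Let $\Xi(x)\ge0$ be a random field, and suppose that $\|\max_{x\in I}\Xi(x)\|_q\le v$ for all intervals $I$ of length $n$. Then
\begin{equation}\label{eq:seen}
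\EE\,\Xi(X_s)\le v\sum_j\PP\big(X_s\in[jn,(j+1)n)\big)^{1-1/q}\ls v\,(1+s^{1/\gamma}/n)^{1/q},
\end{equation}
by H\"older's inequality and $\EE|X_s-X_0|\ls s^{1/\gamma}$.

Let $r=R^{2/3}$. Let $W^<$ be the sum \eqref{eq:W} with the factor $\chi((v-u)/r)$. Write $b=b^<+b^>$, where $b^<(x,\cdot)=D_xW^<$.

\textbf{First step: long jumps.} For $n=2^ir$, $i\ge0$, let $\psi_n(z)=zp(z)(\chi(z/2n)-\chi(z/n))$. In each term of $b^>(x,\eta)$, one end of the jump lies in $N_x$. Hence $|b^>(x,\eta)|$ is at most $C\ve$ times a finite sum of terms of the form
\[
\sum_n|Y_n(x+j)|,\qquad Y_n(x)=\sum_z\psi_n(z)g(\tau_{x+z}\eta),
\]
where $|j|\le m$ and $g$ is the indicator of a pattern. We always have $|Y_n|\ls n^{1-\gamma}$.

Consider a time $s=S^\gamma\le t$ with $S\ge n$. Apply Lemma \ref{lem:box} i) and Abel summation on blocks of length $\lfloor S^{2/3}\rfloor\le n$, and then \eqref{eq:M}. Since $\sum_z\psi_n(z)=0$, this gives
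\[
\|Y_n(x)\|_q\ls n^{1-\gamma}(n/S)^a .
\]
The same bound holds for $n(Y_n(x+1)-Y_n(x))$, and therefore for the maximum of $|Y_n|$ over an interval of length $n$. By \eqref{eq:seen} and $a-1/q>\gamma-1$, we get $\EE|b^>(X_s,\eta(s))|\ls\ve s^{1/\gamma-1}$ for all $s\le t$. The time integral is $O(\ve R)$.

\textbf{Second step: dependence of the short jumps on the environment.} For $s\le r^\gamma$, let $F_s=\int_0^sP_uW^<du$. Then
\[
D_xF_s(\eta)=\EE_{x,\eta}\int_0^sb^<(X_u,\eta(u))\,du .
\]
By $(\mathrm H_T)$ and $|b^>|\ls r^{1-\gamma}$, we have $|D_xF_s|\ls s^{1/\gamma}$. The decomposition \eqref{eq:dyadic} and the unweighted form of \eqref{eq:grad} give
\[
|\nabla_{y,z}F_s|\ls r^{1-a}(|y-z|\wedge r)^a .
\]
In the rest of the proof, $n$ and $\sigma$ range over the numbers $r2^{-j}\ge1$, $j\ge0$. Set
\[
\varpi(u)=p(u)(|u|\wedge r)^a\ls\sum_nn^{a-1-\gamma}w_n(u).
\]
We have $\partial_sF_s=LF_s+W^<$ and $|D_xD_yW^<|\ls r^{1-a}\varpi(y-x)$. By Lemma \ref{lem:second}, for marks $x,y$ of opposite types,
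\begin{equation}\label{eq:source}
|(\partial_s-\mc L)D_xD_yF_s|\ls r^{1-a}\varpi(y-x).
\end{equation}
Duhamel's formula, Lemma \ref{lem:mark} iv) and $2a<1+\gamma$ yield
\[
|D_yD_xF_s|\ls r^{1-a}r^{\gamma-a}w_r(y-x).
\]
The left side does not depend on $\eta_x,\eta_y$, so this holds for every configuration.

Now take $y$ and $z$ of the type opposite to that of $x$. By \eqref{eq:same} and \eqref{eq:source}, the function $\Delta_s=D_xF_s(\eta^y)-D_xF_s(\eta^z)$ satisfies
\[
|(\partial_s-\mc L^\dagger)\Delta_s|\ls r^{1-a}\big(\varpi(y-x)+\varpi(z-x)\big).
\]
Use Duhamel's formula for the killed chain. For the term $w_n$ in the bound on $\varpi$, split time into $[0,n^\gamma]$ and the intervals $[\sigma^\gamma,(2\sigma)^\gamma]$, $\sigma\ge n$. Apply Lemma \ref{lem:dipole} i) on the first interval. On the others, apply ii) after time $\sigma^\gamma$ and i) before it. Summing over $n$, we obtain for $y,z\ne x$
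\[
|\nabla_{y,z}D_xF_s|\ls r^{1-a}\sum_\sigma\sigma^{\gamma-a}(1\wedge|y-z|/\sigma)^a\big(w_\sigma(y-x)+w_\sigma(z-x)\big).
\]

\textbf{Final step: reflection.} Let $\eta'$ be the reflection of $\eta$ about $x$. By \eqref{eq:ass}, $W^<$ changes sign under reflection and $P_u$ commutes with it. So $D_xF_s(\eta')=-D_xF_s(\eta)$. Since $\eta'_x=\eta_x$, Lemma \ref{lem:match} applies, and
\[
|D_xF_s(\eta)|\ls r^{1-a}\sum_\sigma\sigma^{\gamma-a}\mc O_\sigma(x;\eta-\eta').
\]
The bound \eqref{eq:O} also holds for the reflected configuration. Hence, for $S\le R$,
\[
\|D_xF_s(\eta(S^\gamma))\|_q\ls r^{\gamma+2-2a}\,\Omega(r,S).
\]
Cut $[0,t]$ into $\lceil(R/r)^\gamma\rceil$ equal intervals. The first one contributes $O(r)$. At the start of each of the others, use the Markov property and \eqref{eq:seen} with $n=1$. The mean of $\Omega(r,S)$ over their starting times is $O(R^{-a/3})$, because $a<\gamma$. Therefore
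\[
\Big|\EE\int_0^tb^<(X_u,\eta(u))\,du\Big|\ls r+R^{1/q}R^\gamma r^{2-2a}R^{-a/3}.
\]
By \eqref{eq:a} this is $O(R^{1-c})$, and \eqref{eq:improve} is proved.
\end{proof}

From now on, the results of Sections \ref{sec:marks} and \ref{sec:le} hold at all scales.

\section{Proof of Theorem \ref{thm:states}}\label{sec:states}

Start the infinite system from $\mu_\rho$. Let $t\ls r^\gamma$, and let $I$ be an interval with $|I|\le r$. Use \eqref{eq:bracket} for the dynamical noise, and the Efron--Stein inequality with \eqref{eq:grad} for the initial configuration. This gives
\begin{equation}\label{eq:var}
\EE|\bar\eta_t(I)-\rho|\ls1\wedge\frac{(r\log r)^{1/2}}{|I|}.
\end{equation}
Apply Lemma \ref{lem:match} to $P_{r^\gamma}\sum_{0\le y<r}g\circ\tau_y$, comparing $\eta(t)$ with $\eta(0)$. We get
\[
|\mu_\rho(P_{t+r^\gamma}g)-\bar g_r(\rho)|\ls r^{-1}\EE\,\mc O_r(0;\eta(t)-\eta(0))\ls(r^{-1}\log r)^{a/2}.
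\]
This is summable over dyadic $r$. So $\mu_\rho P_t$ converges to a measure $\nu_\rho$, and $\bar g_r(\rho)\to\nu_\rho(g)$ uniformly in $\rho$. The measure $\nu_\rho$ is stationary and translation invariant, it has density $\rho$, and $\nu_\rho(g)$ is Lipschitz by \eqref{eq:lip}.

At time $R^\gamma$, the density of $[-\delta R,\delta R]$ converges to $\rho$ by \eqref{eq:var}. Compare it with a fixed interval $I$ by \eqref{eq:M}, and let $R\to\infty$ and then $\delta\to0$. This shows that the density of $I$ is within $O(|I|^{-a/2})$ of $\rho$ in $L^1(\nu_\rho)$.

Finally, start from any translation invariant stationary measure. In Lemma \ref{lem:box} i), take $I=I'$, and let $R\to\infty$ and then $r\to\infty$. By the ergodic theorem, the spatial mean of each local function $g$ almost surely equals $\nu_{\hat\rho}(g)$, where $\hat\rho$ is the spatial mean of $\eta$. So the measure is a mixture of the $\nu_\rho$. Under $\nu_\rho$ we have $\hat\rho=\rho$ almost surely, so $\nu_\rho$ is ergodic. \qed

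\section{Proof of Theorem \ref{thm:hydro}: Hydrodynamic limit}\label{sec:hydro}

Let $G$ be smooth, with $G'$ compactly supported in $(0,1)$, and let $H=G(\cdot/N)$. Define
\[
\mc I^N_t(G)=\frac1N\int_0^{tN^\gamma}\sum_{y,z\in\Lambda_N}(H(z)-H(y))\,\Gamma_{y,z}(\eta(s))\,ds .
\]
The integrand is the sum of $\mc J_H$ and of the linear term $\sum_{y,z\in\Lambda_N}\eta_yp(z-y)(H(z)-H(y))$. In the latter, $N^\gamma$ times the coefficient of $\eta_y$ equals $\LL G(y/N)+o(1)$, uniformly in $y$. Here
\[
\LL G(u)=\mathrm{p.v.}\int_0^1K(u-v)(G(v)-G(u))\,dv
\]
is the regional fractional Laplacian.

Write $\pi^N_t=\pi^N(\eta(tN^\gamma))$. If $G$ itself has compact support, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\pi^N_t(G)-\pi^N_0(G)=\mc I_t^N(G)+\kappa\int_0^t\big(\langle V_0,G\rangle-\pi_s^N(V_1G)\big)ds+M^N_t+o(1),
\end{equation}
where the martingale $M^N$ has bracket $O(t/N)$.

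\subsection{Tightness}
Let $\delta_0$ be half the distance from the support of $G'$ to $\{0,1\}$. Take $q=2$, $1\le R\le\delta_0N$ and $r=\lfloor R^{2/3}\rfloor$. Then $[H]_r\ls1$, and
\[
\sum_{n\le|y-z|<2n}|k_H(y,z)|\ls n^{1-\gamma},\qquad\sum_{(y,z)\notin\mc S^2}|k_H(y,z)|\ls RN^{-\gamma}.
\]
By Lemma \ref{lem:repl}, \eqref{eq:Jbar} and \eqref{eq:M}, the integral of $\mc J_H$ over $[R^\gamma,(2R)^\gamma]$ is $O(R)$ in $L^2$. Summing over dyadic scales gives
\begin{equation}\label{eq:tight}
\|\mc I_t^N(G)\|_2\ls t^{1/\gamma}+1/N\qquad(t\le\delta_0^\gamma),
\end{equation}
uniformly in the initial configuration. By the strong Markov property, \eqref{eq:dynkin} and Aldous's criterion \cite[Chapter 4]{KL}, the laws of $\pi^N_\cdot$ are tight. Test functions with compact support suffice, because there is at most one particle per site. Every limit point is concentrated on continuous paths $\rho_t(u)\,du$ with $0\le\rho\le1$.

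\subsection{Characterization of limit points}
Pass to the limit in \eqref{eq:Mprime}, with $R=\frac12N(d(u)\wedge t^{1/\gamma})$ and intervals of length $\lambda N$ around $uN$ and $vN$. Then let $q\to\infty$ and $\lambda\to0$. This gives item i) of Definition \ref{def:weak} almost surely, for rational $t$, and then for all $t$ by continuity. The constant obtained in this way is our $C_0$.

We claim that, along a convergent subsequence and jointly with $\pi^N_\cdot$,
\begin{equation}\label{eq:current}
\mc I^N_t(G)\longrightarrow\int_0^t\mc E(\rho_s,G)\,ds\quad\text{in law.}
\end{equation}
The linear term converges to $\int_0^t\langle\rho_s,\LL G\rangle ds$. For the other term, fix $\lambda'\ll\lambda\ll\delta\le\delta_0$, and take $R=\delta N$ and $r=\lfloor R^{2/3}\rfloor$. We make four approximations, whose errors are measured in $L^2$.
\begin{enumerate}[1.]
\item Discard the macroscopic times $s\le\delta^\gamma$. By \eqref{eq:tight}, the error is $O(\delta)$.
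\item Replace $\mc J_H$ by $\bar{\mc J}_H$. By Lemma \ref{lem:repl}, the error is $O(\delta^{-a}(r/N)^{a+1-\gamma}+\delta)$.
\item Remove the pairs with $|y-z|\le\lambda N$ by a smooth even cutoff. By \eqref{eq:Jbar} and \eqref{eq:M}, the error is $O(\delta^{-a}\lambda^{a+1-\gamma})$.
\item Replace $\rho_y$ by the density of $[y-\lambda'N,y+\lambda'N]$, and $\Theta_r$ by its uniform limit $\Psi(\rho,\rho')-\rho(1-\rho')$. The error is at most $C(\delta,\lambda)(\lambda')^a+C\delta+o(1)$.
\end{enumerate}
Up to a Riemann sum error, what remains is a functional of $\pi^N_\cdot$ that is continuous at paths with bounded densities. Let $N\to\infty$, and then $\lambda'$, $\lambda$, $\delta\to0$ in this order. Using item i) of Definition \ref{def:weak} and symmetrizing in $u,v$, we obtain \eqref{eq:current}.

By \eqref{eq:dynkin} and \eqref{eq:current}, every limit point is concentrated on weak solutions with initial condition $g$. Lemma \ref{lem:unique} completes the proof. \qed

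\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

Start the open system from $\bar\mu_N$. By Section \ref{sec:hydro}, every limit point is a random weak solution whose law is invariant under time shifts. By Lemma \ref{lem:unique}, its distance to a fixed deterministic weak solution tends to zero as $t\to\infty$. Hence it is deterministic and independent of time. The same lemma shows that such a solution $\bar\rho$ is unique. This proves the hydrostatic limit.

We now use the notation and the estimates of Section \ref{sec:unique}. Applying \eqref{eq:y} to the pairs $(\alpha,\bar\rho)$ and $(\bar\rho,\beta)$ gives $\alpha\le\bar\rho\le\beta$. Put $f=\bar\rho-\alpha$.

\subsection{Fick's law and the boundary values}
Let $G$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Average $J_x$ with the weights $G(x/N)-G((x-1)/N)$. By stationarity, \eqref{eq:tight} and \eqref{eq:current}, $N^{\gamma-1}\bar\mu_N(J_x)$ converges to
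\begin{equation}\label{eq:J}
\bar J=\mc E(\bar\rho,G)-\kappa\langle V^-f,G\rangle-\kappa\langle V^+(\beta-\bar\rho),1-G\rangle .
\end{equation}
Letting $G'$ tend to the Dirac mass at $u$ gives the formula in ii).

By dominated convergence, \eqref{eq:J} also holds for $G(u)=1\wedge(u/\delta)^{\lambda_0}$, $\delta\le1/4$. For this function, $\LL G\le\mc C(\lambda_0)u^{-\gamma}G$ and $\mc Q_{\bar\rho}G\ls u^{-\gamma}G$, uniformly in $\delta$. Apply \eqref{eq:split} to $\bar\rho$ and the constant $\alpha$. For small $\ve$ we get $\mc E(\bar\rho,G)\le\frac34\kappa\langle V^-f,G\rangle$, so
\[
-\bar J\ge\frac\kappa4\langle V^-f,G\rangle+\kappa\langle V^+(\beta-\bar\rho),1-G\rangle .
\]
Taking $\delta=1/4$ and integrating only over $[\frac1{16},\frac18]$ gives $-\bar J\ge c_1(\beta-\alpha)$.

Letting $\delta\to0$ gives $\int u^{-\gamma}f<\infty$. If $f(u_j)\ge c>0$ along a sequence $u_j\to0$, the H\"older bound would give $f\ge c/2$ on intervals of length of order $u_j$ around $u_j$, which is a contradiction. So $\bar\rho(0^+)=\alpha$. The proof that $\bar\rho(1^-)=\beta$ is the same.

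\subsection{The boundary exponent}
By \eqref{eq:kirch}, $\mc D(\alpha)=\vartheta'(\alpha)$, and this derivative exists for almost every $\alpha$. Thus $\tilde f=\vartheta(\bar\rho)-\vartheta(\alpha)$ equals $(\mc D(\alpha)+o(1))f$ as $u\to0$. For test functions $G$,
\begin{equation}\label{eq:stateq}
\mc E(\bar\rho,G)=\kappa\langle V^-f,G\rangle-\kappa\langle V^+(\beta-\bar\rho),G\rangle .
\end{equation}
It is enough to consider $\lambda\in(\gamma-1,\gamma)$. As $u\to0$, $\bar\rho(ux)-\bar\rho(u)$ tends to zero for each $x>0$, and it is $O(|x-1|^a)$. The $o(1)$ bounds on $\mc Q_{\bar\rho}$ below follow from this by scaling and dominated convergence.

Let $\lambda<\lambda_*$, and let $G(u)=\chi(4u)\min\{nu^\lambda,u^{\gamma-1-\lambda}\}$. By \eqref{eq:power}, uniformly in large $n$,
\[
\LL G\le\mc C(\lambda)u^{-\gamma}G+C,\qquad\mc Q_{\bar\rho}G\le o(1)u^{-\gamma}G+C .
\]
Since $\mc D(\alpha)\mc C(\lambda)<\kappa c_\gamma/\gamma$, \eqref{eq:split} and \eqref{eq:stateq} bound $\int fGu^{-\gamma}$ uniformly in $n$. Letting $n\to\infty$ gives $\int fu^{-1-\lambda}<\infty$.

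Let $\lambda>\lambda_*$, and suppose that $\int fu^{-1-\lambda}<\infty$. Put $G(u)=(u^{\gamma-1-\lambda}-\delta^{\gamma-1-\lambda})^+$. Apply \eqref{eq:split} and \eqref{eq:stateq} to $(1-\chi(n\,\cdot))G$, and let $n\to\infty$ by dominated convergence. This gives
\[
\langle\tilde f,\LL G\rangle\le\kappa\langle V^-f,G\rangle+C\ve\langle f,\mc Q_{\bar\rho}G\rangle .
\]
On $(0,\delta)$ we have $\LL G\ge\mc C(\lambda)u^{-1-\lambda}$. On $(\delta,1)$ we have $\LL G\gtrsim\delta^{\gamma-\lambda}u^{-1-\gamma}$ and $\mc Q_{\bar\rho}G\le\LL G$, because $G$ vanishes there. Finally, $\mc Q_{\bar\rho}G=o(1)u^{-1-\lambda}$ on $(0,\delta)$ as $\delta\to0$. Since $\mc D(\alpha)\mc C(\lambda)>\kappa c_\gamma/\gamma$, the last display forces $f=0$ when $\delta$ is small. This contradicts $\bar\rho(1^-)=\beta>\alpha$. \qed

\section{Uniqueness of weak solutions}\label{sec:unique}

\subsection{Structure of the equation}
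The function $\Phi$ is antisymmetric. By \eqref{eq:lip},
\[
\Phi(x,y)=y-x+\ve\sum_jf_j(x)g_j(y),
\]
where the sum is finite and the functions $f_j,g_j$ have Lipschitz norms $O(1)$. So $\Phi$ decreases in $x$ and increases in $y$. Let $\vartheta(x)=x+\ve\sum_j\int_0^xf_jg_j'$. For small $\ve$, $1/2\le\vartheta'\le2$. Since $\Phi(x,x)=0$,
\begin{equation}\label{eq:kirch}
\Phi(x,y)=\vartheta(y)-\vartheta(x)+Q(x,y),\qquad Q(x,y)=\ve\sum_j\int_x^y(f_j(x)-f_j(s))g_j'(s)\,ds .
\end{equation}
Both partial derivatives of $Q$ are $O(\ve|x-y|)$. Define
\[
\mc Q_\rho G(u)=\int_0^1K(u-v)\,|\rho(u)-\rho(v)|\,|G(u)-G(v)|\,dv .
\]
For profiles $\rho\ge\rho'$ satisfying item i) of Definition \ref{def:weak}, it follows that
\begin{equation}\label{eq:split}
\big|\mc E(\rho,G)-\mc E(\rho',G)-\langle\vartheta(\rho)-\vartheta(\rho'),\LL G\rangle\big|\ls\ve\,\langle\rho-\rho',\mc Q_\rho G+\mc Q_{\rho'}G\rangle .
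\end{equation}
This holds for continuous, piecewise smooth $G$ which, near each endpoint, are constant or proportional to $d^\lambda$ with $\lambda>\gamma-1$. For such $G$, both $\LL G$ and $\mc Q_\rho G$ are integrable.

The change of variables $v\mapsto1/v$ shows that, for $\lambda\in(\gamma-1,\gamma)$ and $\mu\in\{\lambda,\gamma-1-\lambda\}$,
\begin{equation}\label{eq:power}
\mathrm{p.v.}\int_0^\infty K(u-v)(v^\mu-u^\mu)\,dv=\mc C(\lambda)u^{\mu-\gamma}.
\end{equation}
Fix $\lambda_0\in(\gamma-1,1)$ such that $4\mc C(\lambda_0)\le\kappa c_\gamma/\gamma$, and let $\psi=d^{\lambda_0}$. We have $\psi(v)\le v^{\lambda_0}$ and $|\psi(u)-\psi(v)|\le d(u)^{\lambda_0-1}|u-v|$. Hence, for every weak solution $\rho$,
\begin{equation}\label{eq:psi}
\LL\psi\le\mc C(\lambda_0)d^{-\gamma}\psi,\qquad\mc Q_{\rho_t}\psi\ls(d^{-\gamma}+t^{1/\gamma-1}d^{-1})\psi .
\end{equation}

\subsection{Proof of Lemma \ref{lem:unique}}
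Let $\rho$ be a weak solution or the constant $\alpha$, and let $\rho'$ be a weak solution or the constant $\beta$. These constants are a subsolution and a supersolution, respectively. Weak solutions are jointly continuous on $(0,\infty)\times(0,1)$.

\textbf{First step: a Kato inequality.} We double the variables as in \cite{Kr}, splitting the nonlocal term as in \cite{Al}. Let $E$ be smooth and convex, and let $\vf\ge0$ be smooth with compact support in $(0,\infty)\times(0,1)$. Mollify the equation in space, and pass to the limit using $2a>\gamma$. For a weak solution we get
\begin{equation}\label{eq:chain}
-\int\langle E(\rho),\partial_t\vf\rangle\,dt=\int\big\{\mc E(\rho,E'(\rho)\vf)+\kappa\langle V_0-V_1\rho,E'(\rho)\vf\rangle\big\}\,dt .
\end{equation}
We have $\Phi(x,y)(E'(x)-E'(y))\le0$. So the region $|u-v|\le\delta$ contributes at most $C(\vf)\|E'\|_\infty\delta^{a+1-\gamma}$ to the right side. Let
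\[
\mc N_\delta\rho(u)=\int_0^1\mathbf 1_{|u-v|>\delta}K(u-v)\Phi(\rho(u),\rho(v))\,dv+\kappa(V_0-V_1\rho)(u).
\]
Letting $E$ tend to $(\cdot-k)^+$, we obtain for every constant $k$
\[
\iint\big\{(\rho-k)^+\partial_t\vf+\mathbf 1_{\rho>k}\,\vf\,\mc N_\delta\rho\big\}\ge-C(\vf)\delta^{a+1-\gamma}.
\]
In the same way,
\[
\iint\big\{(k-\rho')^+\partial_t\vf-\mathbf 1_{k>\rho'}\,\vf\,\mc N_\delta\rho'\big\}\ge-C(\vf)\delta^{a+1-\gamma}.
\]
The first inequality also holds for $\rho\equiv\alpha$, and the second for $\rho'\equiv\beta$.

Take $k=\rho'_{t'}(u')$ in the first inequality and $k=\rho_t(u)$ in the second. Use the test function $\vf(t,u)m_h(t-t',u-u')$, where $m_h$ is a mollifier of width $h$. Integrate over the remaining variables and add. By monotonicity,
\[
\mathbf 1_{x>x'}\big(\Phi(x,y)-\Phi(x',y')\big)\le\Phi(x\vee x',y\vee y')-\Phi(x',y').
\]
Apply this to $\rho$ and to the translate of $\rho'$ by $(t'-t,u'-u)$, extended by zero. The mismatch of the domains and of the potentials costs $O(h)$, uniformly in $\delta$. The right side is antisymmetric in the two ends of the jump, so the nonlocal integral can be symmetrized. Let $\delta\to0$ and then $h\to0$, using the H\"older bound for domination. With $f=(\rho-\rho')^+$, we obtain
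\begin{equation}\label{eq:kato}
\frac d{dt}\langle f,G\rangle\le\mc E(\rho\vee\rho',G)-\mc E(\rho',G)-\kappa\langle V_1f,G\rangle
\end{equation}
in the sense of distributions on $(0,\infty)$, for every nonnegative Lipschitz $G$ with compact support.

\textbf{Second step: a weighted estimate.} Apply \eqref{eq:kato} to $G=(\psi-\delta)^+$, and let $\delta\to0$. Put $y(t)=\langle f_t,\psi\rangle$. By \eqref{eq:split}, \eqref{eq:psi} and the choice of $\lambda_0$,
\[
y'\le-\frac\kappa2\langle V_1f,\psi\rangle+C\ve\big\langle f,(d^{-\gamma}+t^{1/\gamma-1}d^{-1})\psi\big\rangle .
\]
Note that $t^{1/\gamma-1}d^{-1}\le d^{-\gamma}+t^{-1}$, and that $\psi/d$ is integrable. So, for small $\ve$ and some $c>0$,
\begin{equation}\label{eq:y}
y'\le\Big(\frac1{2t}-c\Big)y\qquad\text{and}\qquad y'\ls t^{1/\gamma-1}.
\end{equation}
The first bound gives $y(t)\ls t^{1/2}e^{-ct}$ for $t\ge1$. This proves the second claim of the lemma.

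\textbf{Final step: the initial condition.} Let $\rho$ and $\rho'$ have the same initial condition $g$. Fix compact intervals $I$ and $I'$ in $(0,1)$, with $I$ in the interior of $I'$. Let
\[
e(t)=\iint_{I'\times I'}K(u-v)\big\{(\rho_t(u)-\rho_t(v))^2+(\rho'_t(u)-\rho'_t(v))^2\big\}\,du\,dv .
\]
Use \eqref{eq:chain} with $E(x)=x^2/2$. The terms in which the difference falls on $\vf$ are $O(t^{1/\gamma-1})$, so $\int_0^1e(t)\,dt<\infty$. Hence $t_je(t_j)\to0$ along some sequence $t_j\to0$.

Let $m_h$ now be a spatial mollifier of width $h=nt^{1/\gamma}$. For small $t$, Definition \ref{def:weak} gives $|m_h*(\rho_t-g)|\ls1/n+t$ on $I$. Also
\[
\|\rho_t-m_h*\rho_t\|_{L^2(I)}^2\ls n^\gamma te(t).
\]
Letting $j\to\infty$ and then $n\to\infty$, we see that $\rho_{t_j}\to g$ in $L^2(I)$. The same holds for $\rho'$. Since $I$ is arbitrary, $\liminf_{t\to0}y(t)=0$.

The second bound in \eqref{eq:y} now gives $y(s)\ls s^{1/\gamma}$. The first gives $y(t)\le(t/s)^{1/2}y(s)$ for $s\le t$. Letting $s\to0$ shows that $y=0$, that is, $\rho\le\rho'$. By symmetry $\rho=\rho'$. \qed

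\appendix
\section{Computations involving the generator}

\begin{proof}[Proof of (M3)]
By (M1) and (M2), the moves of a single mark give the rate $2(1+O(\ve))p(j)$ for $j\neq-U$, and $O(p(j))$ for $j=-U$. The exchange of the two marks gives $j=-2U$, at rate $O(p(U))$.

Any other simultaneous move occurs at a background jump with an end in $N_x$, and has conditional probability $O(\ve)$. There are $O(1)$ such background jumps of each length $l$. Let $\tilde p(j)=(1+|j|)^{-1-\gamma}$. By (M2), the conditional law of each displacement is at most $C\sum_{|i|\le1}\tilde p(\cdot-il)$. The two displacements are conditionally independent, and one of the two bounds carries a factor $\ve$. Since $\tilde p*\tilde p\ls\tilde p$, the total rate is at most $C\ve\sum_l\sum_{|i|\le2}p(l)\tilde p(j-il)\ls\ve\tilde p(j)$.
\end{proof}

\begin{lem}\label{lem:second}
Let $r\ge1$, and suppose that $|\nabla_{u,v}F|\le(|u-v|\wedge r)^a$ for all $u,v$. Then, for marks $x,y$ of opposite types,
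\[
|\mc L(D_xD_yF)-D_xD_yLF|\ls p(y-x)(|y-x|\wedge r)^a .
\]
\end{lem}

\begin{proof}
The configurations $\eta$, $\eta^x$ and $\eta^y$ evolve exactly with generator $L$. So we only have to compare $\mc L[F(\eta^*)]$ with $(LF)(\eta^*)$, where $\eta^*=(\eta^x)^y$.

The function $(|u-v|\wedge r)^a$ is a metric. Hence, if two configurations differ by $\sum_i(\delta_{v_i}-\delta_{u_i})$, their values of $F$ differ by at most $\sum_i(|u_i-v_i|\wedge r)^a$. A transition of the marked chain changes $\eta^*$ by at most three such terms, one for the background and one for each mark.

Jumps with no end in $N_x\cup N_y$ have the same rate and the same effect in the two expressions. If $|x-y|\le4m$, all the remaining terms sum to $O(\sum_jp(j)|j|^a)=O(1)$, as required.

Let $|x-y|>4m$. The sites of a transition are the ends of its background jump and the old and new positions of the marks that move. Call the transition \emph{linking} if its sites meet both $N_x$ and $N_y$. By the table of rates, a move of the mark $x$ involves at most one site outside $N_x$, and likewise for $y$. So the linking transitions have total rate $O(p(y-x))$, and all their sites lie in $N_x\cup N_y$.

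In a non-linking transition that meets $N_x$, the mark $y$ stays, and $\eta^*$ makes the same jump as $\eta^x$, if any. This jump avoids $N_y$, so it has the same rate $\Gamma$ in $\eta^x$ and in $\eta^*$. The same holds with $x$ and $y$ exchanged.

Thus the non-linking transitions produce each jump of $\eta^*$ at its correct rate. The only exceptions are the $O(1)$ jumps with both ends in $N_x\cup N_y$, whose rates may be wrong by $O(p(y-x))$. Each of these jumps, and each linking transition, changes $F(\eta^*)$ by $O((|y-x|\wedge r)^a)$.
\end{proof}

\end{document}
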